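\documentclass[11pt,a4paper]{article}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Structural condition}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\dtau}{\frac{\mathrm d\tau}{\tau}}
\newcommand{\Dt}{\mathrm D_t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Global Strong Solutions and Large-Time Behavior for
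Two-Dimensional Compressible Flow with Sublinear Bulk Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-dimensional barotropic compressible Navier--Stokes equations with
constant shear viscosity are shown to have a unique global strong solution
when the bulk viscosity grows as slowly as $\rho/\sqrt{\log\rho}$.
The data may be large and may contain vacuum, and the domain is the torus
or the plane. The density is bounded uniformly in time. Solutions relax
exponentially on the torus and algebraically in the plane. The required
growth is half a power of the logarithm below the linear law.
The main step is an estimate for the signed time integral of the effective
viscous flux along a particle path. It is proved with the resolvents of the
Lam\'e operator in the mass-weighted $L^2$ space.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

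We ask how slowly the bulk viscosity of a two-dimensional compressible
fluid may grow with the density if large solutions are to stay regular.
The torus and the plane are treated by a single argument.

On $\Omega=\TT:=\R^2/\mathbb Z^2$ or $\Omega=\R^2$, the density $\rho$ and
velocity $u$ solve
\begin{equation}\label{eq:system}
\begin{cases}
 \rho_t+\diver(\rho u)=0,\\
 (\rho u)_t+\diver(\rho u\otimes u)+\nabla P
 =\mu\Delta u+\nabla((\mu+\lambda(\rho))\diver u),\\
 (\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),
\end{cases}
\end{equation}
with $\mu>0$, $P=\rho^\gamma$, and $\gamma>1$. We write
\[
\begin{gathered}
 \Dt=\partial_t+u\cdot\nabla,\qquad \dot u=\Dt u,\qquad
 \nu=2\mu+\lambda(\rho),\qquad d=\diver u,\\
 \omega=\curl u=\partial_2u_1-\partial_1u_2,\qquad
 \nabla^\perp=(\partial_2,-\partial_1).
\end{gathered}
\]
The effective viscous flux, the dissipation, and the acceleration norm are
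\begin{equation}\label{eq:GDA}
 G=\nu d-P,\qquad D=\int(\nu d^2+\mu\omega^2)\dd,\qquad
 A=\|\sqrt\rho\,\dot u\|_{L^2}.
\end{equation}

\begin{assumption}[Bulk viscosity]\label{ass:lambda}
We require
\begin{equation}\label{eq:regularity}
 \lambda\in C^1([0,\infty))\cap C^2((0,\infty)),\qquad \lambda\ge0,\qquad
 r|\lambda'(r)|\le C_\lambda(2\mu+\lambda(r)).
\end{equation}
In addition, there are $c_\lambda>0$ and $r_\lambda\ge2$ such that
\begin{equation}\label{eq:growth}
 \theta(r):=\int_1^r\frac{2\mu+\lambda(z)}z\,\mathrm dz
 \ge\frac{c_\lambda r}{\sqrt{\log(e+r)}},\qquad r\ge r_\lambda.
\end{equation}
\end{assumption}

The large-data theory for $\lambda=\rho^\beta$ began with Vaigant and
Kazhikhov~\cite{VK}, who treated $\beta>3$. Vacuum was admitted by Jiu,
Wang, and Xin~\cite{JWX}. Huang and Li~\cite{HL16,HL22} reached $\beta>4/3$
on the torus and in the plane, and Fan, Li, and Wang~\cite{FLW} proved
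exponential relaxation on the torus in that range.
Fan, Jiang, Li, and L\"u~\cite{FJLL} introduced the class
\eqref{eq:regularity}. They obtained global existence, uniform bounds,
and decay in both domains under the hypothesis
\begin{equation}\label{eq:old-growth}
 \theta(r)\ge cr[\log(e+r)]^\kappa\quad\text{for large }r,
 \qquad \tfrac12<\kappa\le1.
\end{equation}

The linear law $\lambda=\rho$ was then settled by Fan, Huang, and
Lei~\cite{FHL} on the torus and by Li, Liang, and Ye~\cite{LLY} in the
plane. For a heat-conducting version of the system, Lei and
Song~\cite{LS} allow iterated logarithmic losses such as
$\rho/\log\log(e^e+\rho)$. Every coefficient covered by these works satisfies
\begin{equation}\label{eq:old-barrier}
 \int_2^\infty\frac{\theta(r)}{r^2\log r}\,\mathrm dr=\infty.
\end{equation}
This fails for $\lambda=\rho[\log(e+\rho)]^{-\alpha}$ whenever $\alpha>0$.
Condition \eqref{eq:growth} admits all $\alpha\le1/2$. In the scale
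\eqref{eq:old-growth}, it replaces $\kappa>1/2$ by $\kappa\ge-1/2$.

Our proof, like that of \cite{FJLL}, charges each increase of the maximal
density $R$ to the dissipation. In \cite{FHL,LLY} the increase is controlled
by $\int\|G\|_{L^\infty}\dt$, at the price of a factor $R\log R$. One
factor $\sqrt{\log R}$ comes from the energy estimate for $\nabla u$, and
the other from the failure of the embedding of $H^1$ in $L^\infty$. We
estimate instead the signed integral of $G$ along one particle path, and
reduce the second factor to $\log\log R$. For this purpose $u$ is decomposed
by the resolvents of the Lam\'e operator in $L^2(\rho\dd)$. Far from the
particle, each piece contributes a time derivative and a commutator. The
distance at which a piece counts as far is chosen according to its energy.

\subsection{The periodic problem}

\begin{theorem}[Global strong solutions and exponential relaxation]
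\label{thm:torus}
Let $\Omega=\TT$, $q>2$, and $C_0\ge1$, and assume the structural
condition~\ref{ass:lambda}. Let $0\le\rho_0\in W^{1,q}$ and $u_0\in H^1$,
with $\int\rho_0\dd=1$ and $\|\rho_0\|_{L^\infty}+\|u_0\|_{H^1}\le C_0$.
Then \eqref{eq:system} has a global strong solution such that, for all
$T>0$ and $1<s<q/(q-1)$,
\begin{equation}\label{eq:class-torus}
\begin{aligned}
 &\rho\in C([0,T];W^{1,q}),\qquad \rho_t\in L^\infty(0,T;L^2),\qquad
   \rho u,\sqrt\rho\,u\in C([0,T];L^2),\\
 &u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap L^s(0,T;W^{2,q}),\\
 &\sqrt t\,u\in L^2(0,T;W^{2,q}),\quad \sqrt t\,u_t\in L^2(0,T;H^1),\quad
   \sqrt\rho\,u_t\in L^2(0,T;L^2).
\end{aligned}
\end{equation}
On each interval $[0,T]$ it is the only solution in this class. It obeys
\begin{equation}\label{eq:main-bound}
 \operatorname*{ess\,sup}_{t>0}
 \bigl(\|\rho\|_{L^\infty}+D+\min\{1,t\}A^2\bigr)
 +\int_0^\infty\bigl(A^2+\min\{1,t\}\|\nabla\dot u\|_{L^2}^2\bigr)\dt\le C.
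\end{equation}
With $u_\infty=\int\rho_0u_0\dd$ and $1\le p<\infty$,
\begin{equation}\label{eq:decay-torus}
 \|\rho(t)-1\|_{L^p}+\|u(t)-u_\infty\|_{W^{1,p}}\le C_pe^{-\eta_pt},
 \qquad t\ge1.
\end{equation}
Here $C$ is determined by $\mu,\gamma,C_0,C_\lambda,c_\lambda,r_\lambda$,
and $\sup_{[0,2]}\lambda$, while $C_p,\eta_p>0$ also depend on $p$.
\end{theorem}

\begin{remark}[Comparison with the linear law]
The density bound in \cite[Theorem~1.1]{FHL} depends on the final time.
Thus \eqref{eq:main-bound} and \eqref{eq:decay-torus} strengthen that
theorem even for $\lambda=\rho$.
\end{remark}

\subsection{The Cauchy problem with far-field vacuum}

Let $\Omega=\R^2$, $q>2$, $1<a<2$, $\eta_0>0$, and
$\bar x=(e+|x|^2)^{1/2}\log^{1+\eta_0}(e+|x|^2)$. We take data with
\begin{equation}\label{eq:data-plane}
\begin{gathered}
 \rho_0\ge0,\qquad M:=\int\rho_0\dd>0,\qquad
 \bar x^a\rho_0\in L^1\cap H^1\cap W^{1,q},\\
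 \nabla u_0\in L^2,\qquad\sqrt{\rho_0}\,u_0\in L^2.
\end{gathered}
\end{equation}

\begin{theorem}[Global strong solutions and algebraic decay]\label{thm:plane}
Assume the structural condition~\ref{ass:lambda} and \eqref{eq:data-plane}.
Then \eqref{eq:system} has a global strong solution such that, for all $T>0$,
\begin{equation}\label{eq:class-plane}
\begin{aligned}
 &\rho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\qquad
   \bar x^a\rho\in L^\infty(0,T;L^1\cap H^1\cap W^{1,q}),\\
 &\rho u,\sqrt\rho\,u\in C([0,T];L^2),\qquad
   \nabla u,\ \bar x^{-1}u,\ \sqrt{t\rho}\,u_t\in L^\infty(0,T;L^2),\\
 &\nabla u\in L^2(0,T;H^1)\cap L^{(q+1)/q}(0,T;W^{1,q}),\qquad
   \sqrt t\,\nabla u\in L^2(0,T;W^{1,q}),\\
 &\sqrt\rho\,u_t,\ \sqrt t\,\nabla u_t,\ \sqrt t\,\bar x^{-1}u_t
   \in L^2(0,T;L^2).
\end{aligned}
\end{equation}
On each interval $[0,T]$ it is the only solution in this class, and it obeys
\eqref{eq:main-bound}. With $u_\infty=M^{-1}\int\rho_0u_0\dd$ and $t\ge1$,
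\begin{equation}\label{eq:decay-plane}
\begin{aligned}
 \|\rho(t)\|_{L^p}&\le C_pt^{-\frac1\gamma(1-\frac1p)}\quad(1<p\le\infty),
 &A(t)&\le Ct^{-2+\frac1{2\gamma}},\\
 \|\nabla u(t)\|_{L^p}&\le C_pt^{-1+\frac1{\gamma p}}\quad(2\le p<\infty),
 &\ \|\sqrt\rho\,(u-u_\infty)\|_{L^2}&\le Ct^{-1+\frac1{2\gamma}}.
\end{aligned}
\end{equation}
Apart from $p$, the constants depend only on
$\mu,\gamma,a,\eta_0,M,\lambda$, and the norms
$\|\bar x^a\rho_0\|_{L^1}$, $\|\rho_0\|_{L^\infty}$,
$\|\sqrt{\rho_0}u_0\|_{L^2}$, $\|\nabla u_0\|_{L^2}$.
\end{theorem}

\begin{remark}[Admissible coefficients]
The two theorems contain \cite[Theorems~1.1--1.2]{FJLL} as far as the
coefficient is concerned, since \eqref{eq:old-growth} implies
\eqref{eq:growth}. They apply to
$\lambda(r)=\lambda_0+\lambda_1r[\log(e+r)]^{-\alpha}$ for all
$\lambda_0\ge0$, $\lambda_1>0$, and $\alpha\le1/2$, including the endpoint.
No monotonicity of $\lambda$ is needed.
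\end{remark}

\begin{remark}[What is not covered]
We do not treat $\alpha>1/2$, and in particular we do not settle the power
laws $\lambda=\rho^\beta$ with $\beta<1$. The following heuristic suggests
that the latter need a different mechanism. In the incompressible
Taylor--Green vortex of density $R$, the pressure at a hyperbolic
stagnation point is a fixed multiple of $RD$. One therefore expects that
doubling the density may cost as little as $\lambda(R)/R$ in dissipation.
These costs are summable over dyadic $R$ as soon as $\alpha>1$.
\end{remark}

Section~\ref{sec:moments} collects the estimates that depend on a
provisional density bound. The flux estimate along particle paths is proved
in Section~\ref{sec:flux}, and the density bound in
Section~\ref{sec:density}. Section~\ref{sec:construction} deduces both
theorems from the density bound and the results of \cite{FJLL}.

\section{Density moments and logarithmic energy}\label{sec:moments}

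In Sections~\ref{sec:moments}--\ref{sec:density}, the structural
condition~\ref{ass:lambda} holds, and $(\rho,u)$ is a global solution in
the class \eqref{eq:class-torus} or \eqref{eq:class-plane} with
$\sqrt\rho\,\dot u,\nabla\dot u\in L^2_{\rm loc}((0,\infty);L^2)$.
Our goal is the following bound.

\begin{proposition}[Uniform density bound]\label{prop:apriori}
Suppose that, for some $t_0\in(0,1]$ and $M_0\ge2$,
\begin{equation}\label{eq:initial-layer}
 \rho\le M_0\quad\text{on }[0,t_0],\qquad D(t_0)+A(t_0)\le M_0.
\end{equation}
Then $\rho\le\overline R$ for all times. The number $\overline R$ depends
only on $t_0$, $M_0$, $\mu$, $\gamma$, $C_\lambda$, $c_\lambda$,
$r_\lambda$, the mass, and upper bounds for $\sup_{[0,2]}\lambda$, the
initial energy, and, in the plane, $\int\rho_0|x|\dd$.
\end{proposition}

Until the end of Section~\ref{sec:density}, constants $c,C$ depend only on
these quantities. The letter $R$ denotes an upper bound for $\rho$ on an
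interval $[0,T]$, and is always larger than such a constant. We put
\[
 N=\log R,\qquad \delta=\tfrac12\min\{1,\gamma-1\}.
\]

\subsection{The momentum equation in Lagrangian form}\label{sec:lagrangian}

Integrating the derivative bound in \eqref{eq:regularity} gives, with
$b=\max\{1,C_\lambda\}$ and $\theta(0)_+=0$,
\begin{equation}\label{eq:coefficient}
 2\mu\le\nu\le C(1+\rho^b),\qquad \nu\le C(1+\theta(\rho)_+),\qquad
 |\Dt\nu|\le C\nu|d|;
\end{equation}
see \cite[Lemma~2.2]{FJLL}. The equations imply
\begin{equation}\label{eq:basic-identities}
 \rho\dot u=\nabla G+\mu\nabla^\perp\omega,\qquad
 \Dt\theta(\rho)+P=-G.
\end{equation}
Since $\nabla u\in L^1_tW^{1,q}_x$, the flow is bi-Lipschitz, and the second
identity holds along every path on which $\rho>0$.

At a fixed time, let $\mathcal H=L^2(\rho\dd;\R^2)$, with inner product
$\ip\cdot\cdot$ and norm $\|\cdot\|$. Set
\[
\begin{gathered}
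 \mathcal V=\{w\in H^1_{\rm loc}:\ \nabla w\in L^2,\ \sqrt\rho\,w\in L^2\},\\
 \fa(v,w)=\int(\nu\diver v\diver w+\mu\curl v\curl w)\dd,\qquad
 [w]=\fa(w,w)^{1/2}\ge\sqrt\mu\,\|\nabla w\|_{L^2}.
\end{gathered}
\]
Because the mass is positive, $\mathcal V$ is a Hilbert space with squared
norm $\|w\|^2+[w]^2$. Test functions are dense in it. In the plane this
follows by truncating the values of $w$ and then using logarithmic cutoffs.
Hence
\begin{equation}\label{eq:weak}
 \ip{\dot u}w+\fa(u,w)=\int P\diver w\dd,\qquad w\in\mathcal V.
\end{equation}

Composition with the flow identifies the spaces $\mathcal H$ at different
times isometrically, and the spaces $\mathcal V$ isomorphically. It turns
$\Dt$ into the ordinary time derivative. Let $w^\perp=(-w_2,w_1)$ and
\[
 J(w)=\det(\nabla u_1,\nabla w_2)+\det(\nabla w_1,\nabla u_2).
\]
If $\Dt w=0$, then $\Dt\diver w=J(w)-d\diver w$ and
$\Dt\curl w=J(w^\perp)-d\curl w$. For two such transported fields, the time
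derivatives of $\fa(v,w)$ and $\int P\diver w\dd$ are therefore
\begin{equation}\label{eq:b}
\begin{aligned}
 \fb(v,w)={}&\int\bigl((\Dt\nu-\nu d)\diver v\diver w
                      -\mu d\curl v\curl w\bigr)\dd\\
 &+\int\nu\bigl(J(w)\diver v+J(v)\diver w\bigr)\dd\\
 &+\mu\int\bigl(J(w^\perp)\curl v+J(v^\perp)\curl w\bigr)\dd,\\
 \fp(w)={}&\int P\bigl(J(w)-\gamma d\diver w\bigr)\dd.
\end{aligned}
\end{equation}
In particular, $\fa$ becomes an absolutely continuous family of bounded
forms on a fixed space. For positive times, $u$ becomes an $H^1_{\rm loc}$
function of time with values in that space. Taking $w=\dot u$ in
\eqref{eq:weak} gives
\begin{equation}\label{eq:first-identity}
\begin{aligned}
 &\Bigl(D-2\int Pd\dd\Bigr)'+2A^2=\fb(u,u)-2\fp(u)\\
 &\qquad=\int\bigl(4G\det\nabla u-\mu\omega^2d
       -(\nu+\rho\lambda')d^3+2\gamma Pd^2\bigr)\dd.
\end{aligned}
\end{equation}
Differentiating \eqref{eq:weak}, and testing by $\dot u$ after mollification
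in time, gives an identity of Hoff's type \cite{Hoff}:
\begin{equation}\label{eq:second-identity}
 \tfrac12(A^2)'+[\dot u]^2=\fp(\dot u)-\fb(u,\dot u).
\end{equation}
We use the representatives of $D$ and $A$ that are continuous for $t>0$.

Constant test fields in \eqref{eq:weak} show that momentum is conserved.
After a Galilean transformation we may assume $\int\rho u\dd=0$. The choice
$w=u$ gives
\begin{equation}\label{eq:energy}
 \mathcal E'=-D,\qquad
 \mathcal E=\int\Bigl(\frac12\rho|u|^2+\frac P{\gamma-1}\Bigr)\dd,\qquad
 \sup_{t\ge0}\mathcal E+\int_0^\infty D\dt\le C.
\end{equation}

\subsection{Density moments}

We adapt the moment argument of \cite[Lemmas~2.3 and~3.4]{FJLL}. As in
\cite{LLY}, we only aim at a bound by a small power of $R$. Let
\[
 \psi=(-\Delta)^{-1}\diver(\rho u),\qquad
 F=\sum_{i,j}\bigl[u_i,\partial_i\partial_j(-\Delta)^{-1}\bigr](\rho u_j).
\]
On the torus, let $\bar G$ be the mean of $G$ and put $\ell(t)=0$. In the
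plane, put $\bar G=0$ and $\ell(t)=\log(e+t)$. The momentum equation and the
commutator theorem of \cite{CRW}, with $\|u\|_{\rm BMO}\le C\sqrt D$, give
\begin{equation}\label{eq:psi}
 \Dt\psi=F-G+\bar G,\qquad
 \|F\|_{L^p}\le C_p\sqrt D\,\|\rho u\|_{L^p},\quad 1<p<\infty.
\end{equation}

\begin{lemma}[Momentum bounds]\label{lem:momentum}
Fix $p\ge2$. If $\rho\le R$ on $[0,T]$ and $N\ge2p$, then on this interval
\begin{equation}\label{eq:momentum}
 \|\rho u\|_{L^p}\le C_p\sqrt{(N+\ell)D}\,(1+\|\rho\|_{L^p}).
\end{equation}
Moreover, for $0\le T'\le T$,
\begin{equation}\label{eq:weighted-dissipation}
 \int_{T'}^T\sqrt{N+\ell}\,D\dt\le C\sqrt N\int_{T'}^TD\dt+\frac CR.
\end{equation}
\end{lemma}
\begin{proof}
Let $\bar u_n$ be the mean of $u$ on the square $\Omega_n=n+[0,1]^2$,
$n\in\mathbb Z^2$. On the torus there is only one square. Poincar\'e's
inequality on dyadic annuli and Cauchy--Schwarz give
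\begin{equation}\label{eq:means}
 |\bar u_n-\bar u_0|^2\le C\log(e+|n|)\,D.
\end{equation}
In the plane, \eqref{eq:energy} yields $\int\rho|x|\dd\le C(1+t)$, and so
$\int\rho\log(e+|x|)\dd\le C\ell$ by Jensen's inequality. Using
$\|\rho\|_{L^\gamma}\le C$ on each square, we find
$\int\rho|u-\bar u_0|^2\dd\le C(1+\ell)D$ in both domains. Since the
momentum vanishes,
\begin{equation}\label{eq:kinetic}
 |\bar u_0|^2+\|u\|^2\le C(1+\ell)D.
\end{equation}

Define $p_1$ by $1/p_1=1/p-1/N$. Then
$\|\rho\|_{L^{p_1}}\le e^p\|\rho\|_{L^p}^{1-p/N}$, and hence
\[
 \|\rho(u-\bar u_n)\|_{L^p(\Omega_n)}
 \le\|\rho\|_{L^{p_1}}\|u-\bar u_n\|_{L^N(\Omega_n)}
 \le C_p\sqrt N(1+\|\rho\|_{L^p})\|\nabla u\|_{L^2(\Omega_n)}.
\]
These bounds can be summed in $\ell^p$ because $p\ge2$. Put
$n_0=(e+t)^2R^{2p}$. For $|n|\le n_0$ we have
$|\bar u_n|^2\le C_p(N+\ell)D$, while
\[
 \sum_{|n|>n_0}\int_{\Omega_n}\rho^p|\bar u_n|^p\dd
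 \le C_pD^{p/2}R^{p-1}\int_{|x|\ge n_0/2}\rho|x|^{1/2}\dd\le C_pD^{p/2}.
\]
This proves \eqref{eq:momentum}.

Only the plane needs to be considered in \eqref{eq:weighted-dissipation}.
By \eqref{eq:psi},
\[
 \int P^2\dd=\frac{\mathrm d}{\mathrm dt}\int P\psi\dd
       +\int P\bigl(\nu d-F+(\gamma-1)\psi d\bigr)\dd.
\]
Here $\|\psi\|_{L^4}\le C\|\rho u\|_{L^{4/3}}\le R^C$, so the last integral
is at most $R^C\sqrt D$. Let $\sigma=(2\gamma-1)/(\gamma-1)$. Interpolation
with the mass and \eqref{eq:kinetic} give
$\mathcal E^\sigma\le C(\|P\|_{L^2}^2+\ell D)$. As $\mathcal E$ is
nonincreasing, $t\,\mathcal E(t)^\sigma\le R^C\sqrt t$ for $1\le t\le T$.
Thus $\mathcal E(t)\le t^{-1/(4\sigma)}$ for $R^{C_1}\le t\le T$, if $C_1$
is large. Summing over dyadic time intervals, and increasing $C_1$, we see
that these times contribute at most $C/R$ to
\eqref{eq:weighted-dissipation}. At all earlier times $\ell\le CN$.
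\end{proof}

We call $(R,T)$ \emph{admissible} if $T\ge t_0$ and
\begin{equation}\label{eq:admissible}
 \rho\le R,\qquad \int\bigl(P^2+P^4+\theta(\rho)_+\bigr)\dd\le R^{\delta/2}
 \qquad\text{on }[0,T].
\end{equation}

\begin{lemma}[Moments under small dissipation]\label{lem:moments}
There is a constant $\varepsilon_0>0$, and for every $R'\ge2$ there is a
number $R_*(R')$, with the following property. If $t_0\le T'\le T$,
$R\ge R_*(R')$, and
\[
 \rho\le R'\text{ on }[0,T'],\qquad \rho\le R\text{ on }[0,T],\qquad
 \int_{T'}^TD\dt\le\varepsilon_0,
\]
then $(R,T)$ is admissible. The constant $\varepsilon_0$ does not depend
on $R'$.
\end{lemma}
\begin{proof}
Fix an integer $k\ge\max\{7,4\gamma\}$ and a constant
$c_1\ge1+\sup_t\int P\dd$. Set
\[
 \varphi=\bigl(\theta(\rho)-\psi-\theta(c_1^{1/\gamma})\bigr)_+,\qquad
 \mathcal M=N^{2k}+\int\rho\varphi^k\dd,\qquad
 \Theta=1+\int\rho\,\theta(\rho)_+^k\dd.
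\]
Condition \eqref{eq:growth} gives $\rho\le C(1+\sqrt N\,\theta(\rho)_+)$.
By the Hardy--Littlewood--Sobolev inequality and \eqref{eq:energy},
$\|\psi\|_{L^{2k+2}}\le C\|\rho\|_{L^{k+1}}^{1/2}$. Consequently,
\begin{equation}\label{eq:moment-comparison}
 \|\rho\|_{L^{k+1}}^{k+1}\le CN^{k/2}\Theta,\qquad
 \int\rho|\psi|^k\dd\le C\|\rho\|_{L^{k+1}}^{(k+1)/2}
 \le C(N^{k/2}\Theta)^{1/2}.
\end{equation}
Since $\theta(\rho)_+\le\varphi+|\psi|+C$, it follows that
$\Theta\le C\mathcal M$.

Equations \eqref{eq:basic-identities} and \eqref{eq:psi} give
$\Dt(\theta(\rho)-\psi)+P=-F-\bar G$. Therefore
\[
 \mathcal M'+k\int\rho P\varphi^{k-1}\dd
 \le k\int\rho(|F|+|\bar G|)\varphi^{k-1}\dd.
\]
By \eqref{eq:psi}, \eqref{eq:momentum}, and \eqref{eq:moment-comparison},
\[
 \int\rho|F|\varphi^{k-1}\dd
 \le\mathcal M^{1-1/k}\|\rho\|_{L^{k+1}}^{1/k}\|F\|_{L^{k+1}}
 \le C\sqrt{N(N+\ell)}\,D\mathcal M.
\]
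On the torus, \eqref{eq:coefficient} gives
$|\bar G|\le c_1+D\int\nu\dd\le c_1+CD\mathcal M^{1/k}$. The pressure term
absorbs $c_1$ on $\{P\ge c_1\}$. On the complement, $\varphi\le|\psi|$.
Moreover,
$\|\psi\|_{L^\infty}\le C\|\rho\|_{L^4}\|u\|_{L^8}
\le C\|\rho\|_{L^{k+1}}\sqrt D$ by \eqref{eq:kinetic}. Hence
\[
 \int\rho|\psi|^{k-1}\dd
 \le\|\psi\|_{L^\infty}^2\int\rho(1+|\psi|^k)\dd
 \le CD(N^{k/2}\mathcal M)^{3/4}\le CD\mathcal M.
\]
Thus $\mathcal M'\le C\sqrt{N(N+\ell)}\,D\mathcal M$ in both domains.
Gronwall's inequality and \eqref{eq:weighted-dissipation} give
$\mathcal M\le C(R')N^{2k}R^{C\varepsilon_0}$ on $[T',T]$, where the
constant in the exponent is independent of $R'$. Choose $\varepsilon_0$ so
that this exponent is $\delta/4$. Then \eqref{eq:moment-comparison} yields
\eqref{eq:admissible} on $[T',T]$ for large $R$. On $[0,T']$ the integral
in \eqref{eq:admissible} is at most $C(R')$.
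\end{proof}

\subsection{Logarithmic energy}

Put $|f|_\nu=\|f/\sqrt\nu\|_{L^2}$. Let $|f|_1=\|\nabla f\|_{L^2}$ in the
plane and $|f|_1=\|f\|_{H^1}$ on the torus. On the torus,
$|\{\rho\le2\}|\ge1/2$ implies $\int\nu^{-1}\dd\ge c$, and so
\begin{equation}\label{eq:poincare}
 |f|_1\le C\|\nabla f\|_{L^2}+C\Bigl|\int\frac f\nu\dd\Bigr|.
\end{equation}
We shall use the Jacobian estimate \cite{CLMS} and the
Gagliardo--Nirenberg inequality in the form of
\cite[Lemma~2.2]{HL16} and \cite[Lemma~2.2]{HL22}:
\begin{gather}
 \Bigl|\int f\det(\nabla g_1,\nabla g_2)\dd\Bigr|
 \le C\|\nabla f\|_{L^2}\|\nabla g_1\|_{L^2}\|\nabla g_2\|_{L^2},
 \label{eq:jacobian}\\
 \|f\|_{L^p}\le C\sqrt p\,\|f\|_{L^2}^{2/p}|f|_1^{1-2/p},
 \qquad 2\le p<\infty.\label{eq:GN}
\end{gather}
The next lemma is a bilinear version of an estimate in the proof of
\cite[Lemma~2.6]{FJLL}. It matters later that only one of its two terms
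carries a logarithm.

\begin{lemma}[A product estimate]\label{lem:product}
If $2\mu\le\nu\le CR^b$ and $f,g\in H^1$, then
\[
 \|fg/\nu\|_{L^2}\le C\bigl(\sqrt N\,|f|_1|g|_\nu+|f|_\nu|g|_1\bigr).
\]
\end{lemma}
\begin{proof}
H\"older's inequality bounds the left side by
$C\|f\|_{L^N}|g|_\nu^{1-4/N}\|g\|_{L^4}^{4/N}$. Apply \eqref{eq:GN} to $f$
and $g$, and use $\|\cdot\|_{L^2}\le CR^{b/2}|\cdot|_\nu$ and $R^{1/N}=e$.
The result is
\[
 C\sqrt N\,(|f|_1|g|_\nu)^{1-2/N}(|f|_\nu|g|_1)^{2/N}
 \le C\sqrt N\Bigl(|f|_1|g|_\nu+\frac2N|f|_\nu|g|_1\Bigr).\qedhere
\]
\end{proof}

Let $(R,T)$ be admissible, and let $I=[t_1,T]\subset[t_0,T]$ have length at
most one. Define
\begin{equation}\label{eq:YCS}
\begin{gathered}
 Y=R^\delta+D-2\int Pd\dd\asymp R^\delta+D,\\
 \mathcal C=\frac1R\int_0^T(1+\|\rho\|_{L^\infty})D\dt\le C,\qquad
 S=R\,\mathcal C+R\int_IY\dt+R^{7/8}.
\end{gathered}
\end{equation}
The shift by $R^\delta$ and the discounted dissipation $\mathcal C$ are
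modeled on \cite{LLY}.

\begin{lemma}[Logarithmic energy]\label{lem:log-energy}
We have $\log Y\le CNR$ on $[t_0,T]$, and
\begin{equation}\label{eq:log-energy}
 \int_I\frac{A^2+|Y'|}Y\dt\le CNS,\qquad
 \int_I\frac{\|\nabla\dot u\|_{L^2}}{\sqrt Y}\dt\le R^{C_2}
\end{equation}
for a constant $C_2$.
\end{lemma}
\begin{proof}
Let $m=1+\|\rho\|_{L^\infty}$. We have $|G|_\nu^2+\|P\|_{L^4}^2\le CY$.
By \eqref{eq:basic-identities} and \eqref{eq:poincare}, also
$|G|_1+|\omega|_1\le C(\sqrt m\,A+1)$. In \eqref{eq:first-identity}, use
\eqref{eq:jacobian} for the first term and \eqref{eq:GN} for the second.
The last two are bounded by $C\sqrt D(\|G^2/\nu\|_{L^2}+\|P\|_{L^4}^2)$,
to which Lemma~\ref{lem:product} applies. We obtain
\begin{equation}\label{eq:Y}
 |Y'+2A^2|\le C\sqrt N\,Y(\sqrt m\,A+1)+CY^{3/2}\le A^2+CNmY^2.
\end{equation}
Given $t\in[t_0,T]$, let $t'$ be the last time in $[t_0,t]$ with
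$D\le R^\delta$. It exists by \eqref{eq:initial-layer}. On $(t',t]$ we have
$Y\le CD$, so \eqref{eq:Y} gives $\log Y(t)\le CN(1+R\,\mathcal C)$.
Dividing \eqref{eq:Y} by $Y$ and integrating over $I$ now proves the first
bound in \eqref{eq:log-energy}.

Next, $\|\nabla u\|_{L^4}^2\le R^C\sqrt Y(1+A)$ by \eqref{eq:GN}. Thus
\eqref{eq:second-identity} gives
\[
 (A^2)'+c\|\nabla\dot u\|_{L^2}^2\le R^CY(1+A^2).
\]
There is $t''\in[t_1-1,t_1]\cap[t_0,T]$ with $\log(1+A^2(t''))\le R^C$.
If $t_1\le t_0+1$, take $t''=t_0$. Otherwise integrate \eqref{eq:Y} over
$[t_1-1,t_1]$ and use $Y\le e^{CNR}$. Since $\int_{t''}^TY\dt\le CR^\delta$,
we get $\int_I\|\nabla\dot u\|_{L^2}^2(1+A^2)^{-1}\dt\le R^C$.
Cauchy--Schwarz and the first bound complete the proof.
\end{proof}

\section{The effective flux along particle paths}\label{sec:flux}

We keep an admissible pair $(R,T)$, the interval $I$, and the quantities
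\eqref{eq:YCS}. Put $\Pi=R^\gamma|I|$.

\begin{proposition}[Signed flux estimate]\label{prop:flux}
Every particle path $X$ satisfies
\begin{equation}\label{eq:flux}
 \Bigl|\int_IG(t,X(t))\dt\Bigr|\le C\sqrt N\,(\log N)\,S+\frac{C\Pi}N.
\end{equation}
\end{proposition}

It is convenient to normalize the density. Throughout this section, we replace
\[
 (\rho,u,P,G,\nu)(t,x)\quad\text{by}\quad
 (R^{-1}\rho,\,Ru,\,RP,\,RG,\,\nu)(Rt,x),
\]
and $Y(t)$ by $R^2Y(Rt)$. The times $t_0,t_1,T$ are divided by $R$, and all
letters are retained. The numbers $S$ and $\Pi$ are not changed. This
scaling preserves the continuity equation, the first identity in
\eqref{eq:basic-identities}, formulas \eqref{eq:weak} and \eqref{eq:b},
inequality \eqref{eq:poincare}, and the left side of \eqref{eq:flux}.
It multiplies $D$ by $R^2$ and $A^2$ by $R^3$. On $[t_0,T]$ we now have
\begin{equation}\label{eq:scaled-pointwise}
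\begin{gathered}
 0\le\rho\le1,\quad 2\mu\le\nu\le CR^b,\quad |\Dt\nu|\le C\nu|d|,\quad
 \|u\|^2+\|P\|_{L^1}\le CR,\\
 R^2\le Y\le e^{CNR},\quad D\le CY,\quad
 \|P\|_{L^2}^2\le\min\{R^3,Y/N\},\quad P\le R^{\gamma+1}.
\end{gathered}
\end{equation}
Both bounds in \eqref{eq:log-energy} are unchanged. In addition,
$D(t_0)\le CR^2$ and
\begin{equation}\label{eq:scaled-integrals}
 \int_0^TD\dt\le CR,\quad \int_IY\dt\le S,\quad
 \int_IA\dt\le C\sqrt N\,S,\quad \int_I\|P\|_{L^\infty}\dt\le\Pi.
\end{equation}
The bound for $A$ follows from \eqref{eq:log-energy} by Cauchy--Schwarz.

\subsection{Resolvents of the Lam\'e operator}

For $\tau>0$ and $f\in\mathcal H$, let $B_\tau f\in\mathcal V$ be the
solution of
\begin{equation}\label{eq:resolvent}
 \ip{B_\tau f}w+\tau\fa(B_\tau f,w)=\ip fw,\qquad w\in\mathcal V.
\end{equation}
On $\mathcal H$, the $B_\tau$ are injective nonnegative contractions
satisfying the resolvent identity. Hence $B_\tau=(1+\tau\mathcal L)^{-1}$
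for a nonnegative self-adjoint operator $\mathcal L$. Set
$Q_\tau=B_\tau(1-B_\tau)$. Then
\begin{equation}\label{eq:Q}
 Q_\tau f=-\tau\partial_\tau B_\tau f\quad\text{in }\mathcal V,\qquad
 \tau[B_\tau f]^2=\ip{Q_\tau f}f.
\end{equation}
We split the velocity into a slow part $v_\tau=B_\tau u$ and a fast part
$z_\tau=u-v_\tau$, and put
\[
 H_\tau=\ip{z_\tau}u,\qquad
 E_\tau=\ip{Q_\tau u}u=\tau[v_\tau]^2,\qquad
 D_\tau=\tau^{-1}\|z_\tau\|^2.
\]
The quadratic forms $H_\tau$, $E_\tau$, and $\tau D_\tau$ have the symbols
$s/(1+s)$, $s/(1+s)^2$, and $s^2/(1+s)^2$, where $s=\tau\mathcal L$. Also
$H_\tau=\tau\fa(v_\tau,u)\le(\tau DH_\tau)^{1/2}$, so that
$\|\mathcal L^{1/2}u\|^2\le D$. The spectral theorem therefore gives
\begin{equation}\label{eq:spectral}
\begin{gathered}
 \|Q_\tau u\|^2+\tau[Q_\tau u]^2\le E_\tau,\qquad
 E_\tau+\tau D_\tau=H_\tau\le\min\{\tau D,CR\},\\
 \tau\partial_\tau H_\tau=E_\tau,\quad
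 |\tau\partial_\tau E_\tau|\le E_\tau,\quad
 D_\tau^2\le\frac{DE_\tau}\tau,\quad
 \int_0^\infty D_\tau\dtau\le D.
\end{gathered}
\end{equation}
Since $\fa(v_\tau,z_\tau)=D_\tau$, equation \eqref{eq:weak} gives
\[
 \ip{\dot u}{z_\tau}+[z_\tau]^2+D_\tau=\int P\diver z_\tau\dd.
\]
From this identity and \eqref{eq:weak} we obtain
\begin{equation}\label{eq:from-equation}
 \ip{\dot u}{z_\tau}\le C\|P\|_{L^2}^2,\qquad
 D_\tau\le\tau A^2+C\|P\|_{L^2}^2,\qquad
 |\ip{\dot u}w|\le C\sqrt Y\,[w].
\end{equation}

\begin{lemma}[Time derivative of the resolvent]\label{lem:commutator}
Let $\Xi_\tau=\sqrt{NYD_\tau}+\sqrt{YE_\tau/\tau}$. For fixed $\tau$ and
almost every time,
\begin{gather}
 \Dt v_\tau=B_\tau\dot u+\xi_\tau,\qquad \|\xi_\tau\|\le C\Xi_\tau,
 \label{eq:xi}\\
 \partial_tH_\tau\le C\|P\|_{L^2}^2+C\sqrt{NDD_\tau H_\tau},\qquad
 |\partial_tE_\tau|\le C(e+E_\tau)^{1/2}\,\Xi_\tau.\label{eq:HE}
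\end{gather}
\end{lemma}
\begin{proof}
We first show that $v=B_\tau f$ and $w=B_\tau g$ satisfy
\begin{equation}\label{eq:trilinear}
 \tau|\fb(v,w)|\le C\sqrt D\,\bigl(\sqrt N\,\|f-v\|\,[w]+[v]\,\|g-w\|\bigr).
\end{equation}
Write $G_v=\nu\diver v$ and $\omega_v=\curl v$. By \eqref{eq:resolvent},
\[
 \tau(\nabla G_v+\mu\nabla^\perp\omega_v)=-\rho(f-v).
\]
Now $\rho\le1$, and on the torus both $G_v/\nu$ and $\omega_v$ have mean
zero. Thus \eqref{eq:poincare} gives
\[
 \tau\bigl(|G_v|_1+|\omega_v|_1\bigr)\le C\|f-v\|,\qquad
 |G_v|_\nu+\|\omega_v\|_{L^2}\le C[v],
\]
and similarly for $w$. The four terms of \eqref{eq:b} that contain $J$ are
estimated by \eqref{eq:jacobian}. The other two are at most
\[
 C\|d\|_{L^2}\bigl(\|G_vG_w/\nu\|_{L^2}
       +\|\omega_v\|_{L^4}\|\omega_w\|_{L^4}\bigr).
\]
Lemma~\ref{lem:product} and \eqref{eq:GN} then give \eqref{eq:trilinear}.

By Subsection~\ref{sec:lagrangian}, the composition of $v_\tau$ with the
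flow is absolutely continuous in time with values in $\mathcal V$. It and
its time derivative are smooth in $\tau$. Differentiating
\eqref{eq:resolvent} gives
\[
 \ip{\Dt v_\tau}w+\tau\fa(\Dt v_\tau,w)=\ip{\dot u}w-\tau\fb(v_\tau,w).
\]
The choice $w=B_\tau g$ shows that
$\ip{\xi_\tau}g=-\tau\fb(v_\tau,B_\tau g)$. Since
$\sqrt\tau\,[B_\tau g]\le\|g\|$ and $\|g-B_\tau g\|\le\|g\|$, estimate
\eqref{eq:trilinear} proves \eqref{eq:xi}.

Differentiating $H_\tau=\|u\|^2-\ip{v_\tau}u$ in time, and then applying
$\tau\partial_\tau$, we get
\[
\begin{aligned}
 \partial_tH_\tau&=2\ip{z_\tau}{\dot u}+\tau\fb(v_\tau,v_\tau),\\
 \partial_tE_\tau&=2\ip{Q_\tau u}{\dot u}+\tau\fb(v_\tau,v_\tau)
                      -2\tau\fb(v_\tau,Q_\tau u).
\end{aligned}
\]
As $Q_\tau u=B_\tau z_\tau$, estimates \eqref{eq:trilinear} and
\eqref{eq:spectral} bound each term containing $\fb$ by
$C\sqrt{NDD_\tau E_\tau}$. The remaining terms are controlled by
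\eqref{eq:from-equation}.
\end{proof}

\subsection{Summation over spectral scales}

Define the time-dependent quantities
\[
 k_\tau=\log(e+E_\tau),\qquad \tau_*=\frac1{N^6Y}.
\]
We often use the variable $y=\tau Y$. By \eqref{eq:spectral},
$E_\tau\le C\min\{y,R\}$ and $|\tau\partial_\tau k_\tau|\le1$.

\begin{lemma}[Weighted commutator sum]\label{lem:sum}
At every time in $[t_0,T]$,
\[
 \int_{\tau_*}^\infty\frac{\Xi_\tau}{\sqrt{k_\tau}}\dtau
 \le C\sqrt{N\log N}\;Y.
\]
\end{lemma}
\begin{proof}
The function $s/\log(e+s)$ is increasing. Hence
\[
 \int_{\tau_*}^\infty\sqrt{\frac{YE_\tau}{\tau k_\tau}}\,\dtau
 \le CY\int_{N^{-6}}^R\frac{\mathrm dy}{y\sqrt{\log(e+y)}}
     +CY\int_R^\infty\sqrt{\frac Ry}\,\frac{\mathrm dy}y
 \le C\sqrt N\,Y.
\]
It remains to bound the integral of $\sqrt{D_\tau/k_\tau}$ by
$C\sqrt{Y\log N}$. Let $\Sigma$ be the set of $\tau\ge\tau_*$ for which
$y\le e$ or $E_\tau\ge y^{1/4}$. In the second case, $y\le CR^4$ and
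$k_\tau\ge\frac14\log y$. Thus $\int_\Sigma k_\tau^{-1}\dtau\le C\log N$,
and Cauchy--Schwarz with \eqref{eq:spectral} treats $\Sigma$. Outside
$\Sigma$ we have $y>e$ and
$D_\tau^2\le DE_\tau/\tau\le CY^2y^{-3/4}$. This part contributes at most
$C\sqrt Y$.
\end{proof}

The next lemma expresses that a large amount of energy cannot travel
through too many scales. It will control the boundary terms in time.

\begin{lemma}[Spread of the energy]\label{lem:spread}
At every time $t\in[t_0,T]$,
\[
 \int_{\tau_*}^1\sqrt{E_\tau}\,\dtau\le CN^{3/2}R^{3/4}.
\]
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{eq:H-decay}
 \sqrt{H_{e^{-j}}(t)}\le C\Bigl(1+\frac{NR}j\Bigr),\qquad j\ge1.
\end{equation}
For $j\le10N$ this follows from $H_\tau\le CR$. Let $j>10N$, and let $t'$
be the last time in $[t_0,t]$ with $D\le R^4$. By
\eqref{eq:scaled-integrals}, $t-t'\le CR^{-3}$. Therefore
$\int_{t'}^t\|P\|_{L^2}^2\,\mathrm ds\le C$. If $\tau\le e^{-j/2}$, then
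$H_\tau(t')\le\tau R^4\le1$. Applying \eqref{eq:HE} to
$\max\{1,\sqrt{H_\tau}\}$ gives
\begin{equation}\label{eq:H-growth}
 \sqrt{H_\tau(t)}\le C+C\int_{t'}^t\sqrt{NDD_\tau}\;
                       \mathbf 1_{\{H_\tau\ge1\}}\,\mathrm ds.
\end{equation}
The condition $H_\tau\ge1$ forces $\tau\ge1/D$. Use Cauchy--Schwarz on
$[1/D,R/D]$, and $D_\tau\le CR/\tau$ for larger $\tau$, to obtain
\[
 \int_{1/D}^\infty\sqrt{D_\tau}\,\dtau\le C\sqrt{ND}.
\]
Now average \eqref{eq:H-growth} over $\log\tau\in[-j,-j/2]$. Since $H_\tau$
is nondecreasing in $\tau$ and $\int D\dt\le CR$, this proves
\eqref{eq:H-decay}.

By \eqref{eq:scaled-pointwise}, $\log(1/\tau_*)\le CNR$. For $1\le j\le CNR$,
the geometric mean of the bounds $H_{e^{-j}}\le CR$ and
$H_{e^{-j}}\le C(NR/j)^2$ is $CNR^{3/2}/j$. Since
$E_\tau=\tau\partial_\tau H_\tau$,
\[
 \int_{e^{-2j}}^{e^{-j}}\sqrt{E_\tau}\,\dtau
 \le\sqrt{jH_{e^{-j}}}\le C\sqrt N\,R^{3/4}.
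\]
At most $CN$ dyadic values of $j$ are needed to cover $[\tau_*,e^{-1}]$.
The interval $[e^{-1},1]$ contributes at most $C\sqrt R$.
\end{proof}

\subsection{Kernel estimates}

The following bound is contained in the proof of \cite[Lemma~3.1]{FJLL}.

\begin{lemma}[Near-field potential]\label{lem:potential}
Let $0\le\rho\le1$, $w\in\mathcal V$, $x_0\in\Omega$, and $0<s_1\le s_2$.
Then
\[
 \int_{|x-x_0|\le\min\{s_2,1/4\}}\frac{\rho|w|}{|x-x_0|}\dd
 \le C\Bigl(1+\log\frac{s_2}{s_1}\Bigr)^{1/2}\|w\|+Cs_1\|\nabla w\|_{L^2}.
\]
\end{lemma}
\begin{proof}
We may assume $s_1\le1/4$. Outside the disc of radius $s_1$, use
Cauchy--Schwarz. Let $m$ be the mass in this disc and $\bar w$ the ordinary
mean of $w$ over it. The Sobolev--Poincar\'e inequality bounds the
contribution of $w-\bar w$ by $Cs_1\|\nabla w\|_{L^2}$. By rearrangement,
that of $\bar w$ is at most
$C\sqrt m\,|\bar w|\le C\|w\|+Cs_1\|\nabla w\|_{L^2}$.
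\end{proof}

Fix a particle path $X$ and write $r=|x-X(t)|$, using the periodic distance
on the torus. Let $\zeta$ be a smooth function equal to one on $[0,1/8]$
and to zero on $[1/4,\infty)$. The field
\[
 K=\frac{x-X(t)}{2\pi r^2}\,\zeta(r)
\]
is curl-free. Its divergence is the Dirac mass at $X(t)$ minus a bounded
function $K_0$ supported in $\{r\le1/4\}$. For almost every time,
$G,\omega\in W^{1,q}$, and \eqref{eq:basic-identities} gives
\begin{equation}\label{eq:representation}
 G(t,X(t))=\int K_0G\dd-\ip K{\dot u}.
\end{equation}
Before the rescaling, \eqref{eq:coefficient} and \eqref{eq:admissible} bound
the first term by $C(R^{\delta/4}\sqrt D+1)\le CY$. Its integral over $I$
is therefore at most $CS$.

Fix $h=C_2+b+\gamma+3$ and put $r_*=R^{-h}Y^{-1/2}$. Note that
$2r_*\le\sqrt{\tau_*}$.

\begin{lemma}[Relative velocity]\label{lem:relative}
Let $U=r^{-2}|u-u(t,X(t))|\,\mathbf 1_{\{r\le1/4\}}$. For almost every time,
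\begin{align}
 \|U\|_{L^2(r\ge s)}&\le C\,\frac{\sqrt N\,Y+A}{s\sqrt Y}
       \sqrt{\log(e+s\sqrt Y)},\qquad s\ge r_*,\label{eq:U-far}\\
 \|U\|_{L^2(r\ge r_*)}&\le CN^2\bigl(Y+A+\|P\|_{L^\infty}\bigr).
       \label{eq:U-all}
\end{align}
\end{lemma}
\begin{proof}
Put $Z=Y+A+\|P\|_{L^\infty}$. We have $|G|_1+|\omega|_1\le C(A+R)\le CZ$,
and the $L^2$ norms of $G,\omega,P$ are at most $CR^{b/2}\sqrt Y$.
The Calder\'on--Zygmund inequality and \eqref{eq:GN} give
\[
 \|\nabla u\|_{L^N}
 \le CN\bigl(\|G\|_{L^N}+\|\omega\|_{L^N}+\|P\|_{L^N}\bigr)
 \le CN^{3/2}Y^{1/N}Z^{1-2/N}.
\]
For $s\ge r_*$ we have $s^{-2/N}\le CY^{1/N}$. By Morrey's inequality, the
oscillation of $u$ on any disc of radius $s\in[r_*,1/4]$ is thus at most
\begin{equation}\label{eq:oscillation}
 CN^{3/2}Zs.
\end{equation}
For $s=r_*$ this is at most $C(Y+A)/\sqrt Y$, by the choice of $h$. As in
\eqref{eq:means}, the means of $u$ over two discs of radius $r_*$ at distance
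$r$ differ by at most $C\sqrt{D\log(e+r/r_*)}$. Consequently,
\[
 |u-u(t,X(t))|\le C\,\frac{\sqrt N\,Y+A}{\sqrt Y}\sqrt{\log(e+r\sqrt Y)},
 \qquad r_*\le r\le\tfrac14,
\]
which proves \eqref{eq:U-far}. For \eqref{eq:U-all}, use
\eqref{eq:oscillation} on the annulus $r_*\le r\le Y^{-1/2}$, whose
logarithmic width is $hN$, and use \eqref{eq:U-far} outside it.
\end{proof}

\subsection{Proof of the flux estimate}

\begin{proof}[Proof of Proposition~\ref{prop:flux}]
By \eqref{eq:representation}, it is enough to estimate
$\int_I\ip K{\dot u}\dt$.

\emph{The corrector.}
Let $\chi:\R\to[0,1]$ be smooth, equal to zero on $(-\infty,1]$ and to one
on $[2,\infty)$. Define
\[
 \phi_\tau=K\,\chi\Bigl(\frac{\log(r/\sqrt\tau)}{k_\tau}\Bigr),\qquad
 \phi_*=K\,\chi(r/r_*),\qquad \phi_\circ=\phi_*-\phi_{\tau_*}.
\]
Thus $\phi_\tau=0$ for $r\le\sqrt\tau\,(e+E_\tau)$, and $\phi_\tau=K$ for
$r\ge\sqrt\tau\,e^{2k_\tau}$. In particular, $\phi_1=0$. The transition
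annulus has logarithmic width $k_\tau$, and on it
$|\tau\partial_\tau\phi_\tau|\le C/(k_\tau r)$. Together with
\eqref{eq:spectral}, this gives
\begin{equation}\label{eq:phi}
 \|\tau\partial_\tau\phi_\tau\|\le\frac C{\sqrt{k_\tau}},\qquad
 \|\phi_\circ\|\le C\sqrt N,\qquad
 \|z_{\tau_*}\|+\|Q_{\tau_*}u\|\le\frac C{N^3}.
\end{equation}
The corrector is the absolutely continuous function
\[
 \Psi(t)=\ip{\phi_*}{z_{\tau_*}}+\int_{\tau_*}^1\ip{\phi_\tau}{Q_\tau u}\dtau.
\]
For fixed $\tau$, formulas \eqref{eq:Q} and \eqref{eq:xi} give
\[
 \tau\partial_\tau z_\tau=Q_\tau u,\qquad
 \Dt z_\tau=(1-B_\tau)\dot u-\xi_\tau,\qquad
 \Dt(Q_\tau u)=Q_\tau\dot u-\tau\partial_\tau\xi_\tau.
\]
We also have $\tau_*'/\tau_*=-Y'/Y$ and
\[
 \dot u=(1-B_{\tau_*})\dot u+\int_{\tau_*}^1Q_\tau\dot u\dtau+B_1\dot u.
\]
Differentiate $\Psi$, and integrate the term containing
$\partial_\tau\xi_\tau$ by parts in $\tau$. The result is
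\begin{equation}\label{eq:decomposition}
 \ip K{\dot u}=\Psi'+\mathcal I_1+\mathcal I_2+\mathcal I_3,
\end{equation}
where
\[
\begin{aligned}
 \mathcal I_1&=\ip{K-\phi_*}{\dot u}+\ip{\phi_*}{B_1\dot u}
       +\int_{\tau_*}^1\ip{\phi_*-\phi_\tau}{Q_\tau\dot u}\dtau,\\
 \mathcal I_2&=\ip{\phi_\circ}{\xi_{\tau_*}}
       +\frac{Y'}Y\ip{\phi_\circ}{Q_{\tau_*}u}
       -\int_{\tau_*}^1\ip{\tau\partial_\tau\phi_\tau}{\xi_\tau}\dtau,\\
 \mathcal I_3&=-\ip{\Dt\phi_*}{z_{\tau_*}}
       -\int_{\tau_*}^1\ip{\Dt\phi_\tau}{Q_\tau u}\dtau.
\end{aligned}
\]

\emph{The near field.}
By Lemma~\ref{lem:potential}, the first two terms of $\mathcal I_1$ are
bounded by $CA+Cr_*\|\nabla\dot u\|_{L^2}$. For the third, set
$A_\tau^2=\ip{Q_\tau\dot u}{\dot u}=\tau[B_\tau\dot u]^2$. The spectral
theorem and \eqref{eq:from-equation} give
\[
\begin{gathered}
 \|Q_\tau\dot u\|^2+\tau[Q_\tau\dot u]^2\le A_\tau^2,\qquad
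 \int_0^\infty A_\tau^2\dtau\le A^2,\\
 A_\tau^2\le\ip{B_\tau\dot u}{\dot u}\le C\sqrt{Y/\tau}\;A_\tau.
\end{gathered}
\]
Lemma~\ref{lem:potential}, with $s_1=\sqrt\tau$ and
$s_2=\sqrt\tau\,e^{2k_\tau}$, bounds the integrand by
$C\sqrt{k_\tau}A_\tau$. Here $k_\tau\le C\log(e+y)$. Use Cauchy--Schwarz for
$N^{-6}\le y\le1$, and $A_\tau\le CYy^{-1/2}$ for $y\ge1$. This yields
\begin{equation}\label{eq:I1}
 |\mathcal I_1|\le C\sqrt{\log N}\,A+CY
       +CR^{-h}\frac{\|\nabla\dot u\|_{L^2}}{\sqrt Y}.
\end{equation}

\emph{The commutators.}
By \eqref{eq:from-equation} and \eqref{eq:scaled-pointwise},
$ND_{\tau_*}\le A^2/(N^5Y)+CY$. Hence $\Xi_{\tau_*}\le C(Y+A/\sqrt N)$.
Estimates \eqref{eq:xi} and \eqref{eq:phi} and Lemma~\ref{lem:sum} give
\begin{equation}\label{eq:I2}
 |\mathcal I_2|\le C\sqrt{N\log N}\;Y+CA+\frac{C|Y'|}{NY}.
\end{equation}

\emph{The motion of the cutoffs.}
Since $\Dt(x-X(t))=u-u(t,X(t))$,
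\[
\begin{aligned}
 \|\Dt\phi_*\|&\le C\|U\|_{L^2(r\ge r_*)}+C\frac{|Y'|}Y,\\
 \|\Dt\phi_\tau\|&\le C\|U\|_{L^2(r\ge\sqrt\tau(e+E_\tau))}
       +\frac{C|\partial_tE_\tau|}{(e+E_\tau)\sqrt{k_\tau}}.
\end{aligned}
\]
Multiply the second bound by $\|Q_\tau u\|\le\sqrt{E_\tau}$. We have
$\sqrt{E_\tau}/(e+E_\tau)\le C\min\{\sqrt y,1\}$, so \eqref{eq:U-far} and
\eqref{eq:HE} give
\[
 |\ip{\Dt\phi_\tau}{Q_\tau u}|
 \le C(\sqrt N\,Y+A)\min\{1,y^{-1/2}\}\sqrt{\log(e+y)}
       +\frac{C\Xi_\tau}{\sqrt{k_\tau}}.
\]
Integrate this with Lemma~\ref{lem:sum}, and use \eqref{eq:U-all} and
\eqref{eq:phi} for the term with $\phi_*$. We obtain
\begin{equation}\label{eq:I3}
 |\mathcal I_3|\le C(\log N)(\sqrt N\,Y+A)
       +\frac CN\Bigl(\frac{|Y'|}Y+\|P\|_{L^\infty}\Bigr).
\end{equation}

\emph{The boundary terms.}
Let $\widetilde\phi_\tau=K\chi\bigl(r/(R^h\sqrt\tau)\bigr)\in\mathcal V$.
Since $e^{2k_\tau}\le CR^2$ and $\nu\le CR^b$,
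\[
 \|\phi_\tau-\widetilde\phi_\tau\|+\|\phi_*-\widetilde\phi_{\tau_*}\|
 \le C\sqrt N,\qquad
 \sqrt\tau\,[\widetilde\phi_\tau]\le CR^{b/2-h}\le1.
\]
By \eqref{eq:resolvent},
\[
 \ip{\widetilde\phi_\tau}{z_\tau}=\tau\fa(\widetilde\phi_\tau,v_\tau),\qquad
 \ip{\widetilde\phi_\tau}{Q_\tau u}
       =\tau\fa(\widetilde\phi_\tau,B_\tau v_\tau).
\]
Both are at most $\sqrt{E_\tau}$ in absolute value, by \eqref{eq:Q}.
Lemma~\ref{lem:spread} now shows that, on $I$,
\begin{equation}\label{eq:Psi}
 |\Psi|\le C+C\sqrt N\int_{\tau_*}^1\sqrt{E_\tau}\,\dtau
 \le CN^2R^{3/4}\le CS.
\end{equation}

Integrate \eqref{eq:decomposition} over $I$. Combining
\eqref{eq:I1}--\eqref{eq:Psi} with \eqref{eq:log-energy} and
\eqref{eq:scaled-integrals} proves \eqref{eq:flux}.
\end{proof}

\section{The time-independent density bound}\label{sec:density}

We return to the unscaled variables.

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
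The density is continuous in time with values in $W^{1,q}$. Its spatial
maximum is therefore attained and depends continuously on time. For
$2^j>M_0$, let $T_j>t_0$ be the first time at which this maximum equals
$2^j$, if there is one. We claim that for every such $j_0$ there is
$j_1>j_0$, depending only on $j_0$ and the constants, such that
\begin{equation}\label{eq:passage}
 \int_{T_{j_0}}^{T_{j_1}}D\dt>\varepsilon_0
 \qquad\text{whenever the level }2^{j_1}\text{ is attained}.
\end{equation}
By \eqref{eq:energy}, this can happen in succession at most
$C/\varepsilon_0$ times. The claim thus implies the proposition.

Suppose that $2^{j_1}$ is attained and that \eqref{eq:passage} fails. By
Lemma~\ref{lem:moments}, there is $j_*>j_0$, independent of $j_1$, such that
$(R,T)=(2^j,T_j)$ is admissible for $j_*\le j\le j_1$. Let $\mathcal C_j$
be the corresponding quantity in \eqref{eq:YCS}. If $t\le T_j$, then
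$1+\|\rho(t)\|_{L^\infty}\le2^{j+1}$. Summing a geometric series gives
\begin{equation}\label{eq:cost-sum}
 \sum_{j=j_*}^{j_1}\mathcal C_j\le4\int_0^\infty D\dt\le C.
\end{equation}

Fix one such $j$. Choose a path $X$ with $\rho(T,X(T))=R$, and let $s$ be the
last earlier time at which the density on it equals $R/2$. Then
$s\ge T_{j-1}>t_0$. Put $t_1=\max\{s,T-1\}$ and $I=[t_1,T]$. On $I$ the
density on the path lies in $[R/2,R]$. In particular,
$\int_ID\dt\le2\,\mathcal C_j$, and
\[
 S\le CR\,\mathcal C_j+CR^{1+\delta}|I|+R^{7/8}.
\]
Integrate the second identity in \eqref{eq:basic-identities} along $X$ and
apply Proposition~\ref{prop:flux}. Since $1+\delta<\gamma$,
\[
\begin{aligned}
 &\theta(R)-\theta\bigl(\rho(t_1,X(t_1))\bigr)+2^{-\gamma}R^\gamma|I|\\
 &\qquad\le CR\sqrt N\,(\log N)\bigl(\mathcal C_j+R^{-1/8}\bigr)
       +\frac{CR^\gamma|I|}N.
\end{aligned}
\]
After increasing $j_*$, the last term is at most half the pressure term on
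the left. The difference of the values of $\theta$ is nonnegative,
$\mathcal C_j\le C$, and $\gamma>1$. A further increase of $j_*$ therefore
forces $|I|<1$, that is, $t_1=s$. With $w_j=(2^j\sqrt j\log j)^{-1}$ we
obtain the level cost
\begin{equation}\label{eq:level-cost}
 w_j\bigl(\theta(2^j)-\theta(2^{j-1})\bigr)\le C(\mathcal C_j+2^{-j/8}),
 \qquad j_*\le j\le j_1.
\end{equation}
Sum by parts, using $w_j-w_{j+1}\ge w_j/2$. Then \eqref{eq:cost-sum} and
\eqref{eq:growth} give
\[
 C+w_{j_*}\theta(2^{j_*-1})\ge\frac12\sum_{j=j_*}^{j_1}w_j\theta(2^j)
 \ge c\sum_{j=j_*}^{j_1}\frac1{j\log j}.
\]
By \eqref{eq:coefficient}, the left side is bounded in terms of $j_*$. The
series on the right diverges, so this is impossible for large $j_1$. The
claim follows.
\end{proof}

\section{Construction, uniqueness, and large-time behavior}
\label{sec:construction}

We use the following result of Fan, Jiang, Li, and L\"u
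\cite[Theorems~1.1--1.2]{FJLL}. Uniqueness on finite intervals is proved in
Subsections~4.3 and~4.5 of that paper.

\begin{proposition}[Superlinear coefficients]\label{prop:known}
If $\lambda$ satisfies \eqref{eq:regularity} and \eqref{eq:old-growth}, then
all conclusions of Theorems~\ref{thm:torus} and~\ref{thm:plane} hold. The
constants have the dependence stated there, with $c_\lambda,r_\lambda$
replaced by the constants and the threshold in \eqref{eq:old-growth}.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:torus} and~\ref{thm:plane}]
Let $L_0=C_0+1$ on the torus and $L_0=\|\rho_0\|_{L^\infty}+2$ in the plane.
For $L\ge L_0$, define $\lambda_L$ by
\[
 2\mu+\lambda_L(r)=(2\mu+\lambda(r))\bigl(1+(r/L-1)_+^3\bigr).
\]
Then $\lambda_L\ge\lambda$, with equality on $[0,L]$. These coefficients
satisfy the structural condition~\ref{ass:lambda} with the constants
$C_\lambda+6$, $c_\lambda$, and $r_\lambda$. Each of them also satisfies
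\eqref{eq:old-growth}, with constants depending on $\mu$ and $L$. Let
$(\rho_L,u_L)$ be the global solution given by
Proposition~\ref{prop:known}.

\emph{A common initial interval.}
Consider $L=L_0$. Use \eqref{eq:main-bound}, the identity
\eqref{eq:representation} at an arbitrary point, and
Lemma~\ref{lem:potential} for the normalized density with $s_1=t$ and
$s_2=1$. For almost every $t\in(0,1)$ they give
\[
 \|G(t)\|_{L^\infty}
 \le C\bigl(1+\sqrt{\log(e/t)}\,A+t\|\nabla\dot u\|_{L^2}\bigr).
\]
Hence $\int_0^t\|G\|_{L^\infty}\,\mathrm ds\le Ct^{1/3}$. The primitive of
$\lambda_{L_0}$ increases by at least $2\mu/L_0$ between $L_0-1$ and $L_0$.
By \eqref{eq:basic-identities}, there is therefore $t_0\in(0,1]$ such that
$\rho_{L_0}\le L_0$ on $[0,t_0]$. On this interval $(\rho_{L_0},u_{L_0})$
solves the system for every $\lambda_L$. By uniqueness it coincides there
with $(\rho_L,u_L)$. Thus all these solutions satisfy
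\eqref{eq:initial-layer} with the same $t_0$ and $M_0$, which depend only on
the quantities listed in the theorems.

\emph{Existence and decay.}
Proposition~\ref{prop:apriori} gives $\rho_L\le\overline R$ for all times,
with $\overline R$ independent of $L$. Fix $L=\max\{L_0,\overline R\}$. Then
$\lambda_L(\rho_L)=\lambda(\rho_L)$, so $(\rho_L,u_L)$ solves
\eqref{eq:system}. Its regularity, the bound \eqref{eq:main-bound}, and the
decay estimates \eqref{eq:decay-torus} and \eqref{eq:decay-plane} follow
from Proposition~\ref{prop:known} for this fixed coefficient.

\emph{Uniqueness.}
Two solutions in the stated class on $[0,T]$ have bounded densities. Both
therefore solve the system with coefficient $\lambda_L$ for some large $L$,
and they agree by Proposition~\ref{prop:known}.
\end{proof}

\end{document}
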